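\documentclass{elsart}

\usepackage{amsmath,amssymb}

\newcommand{\ii}{{\rm i}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\begin{frontmatter}

\title{Synchronization of phase oscillators with heterogeneous coupling: One cluster or infinitely many}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theory of phase oscillators with interaction coefficients $k_iq_j$
postulates that the mean field rotates rigidly. We derive this
postulate, for an infinite ensemble, from a condition on the fastest
oscillators alone. If their phase densities stay bounded for a set of
couplings of positive measure, the mean field approaches the rigidly
rotating solutions of the self-consistency equation. No symmetry,
unimodality, smoothness or smallness is required of the distribution
of frequencies, couplings and weights, or of the initial state. We
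also prove that, when frequencies and couplings are continuously
distributed, every non-rigid almost periodic mean field entrains
infinitely many frequency clusters. An explicit ensemble, for which
the usual threshold formula predicts no synchronization, has a state
with a cluster at every odd multiple of a basic frequency.
\end{abstract}

\begin{keyword}
coupled oscillators \sep self-consistent theory \sep frequency
clustering \sep reflectionless potentials
\end{keyword}
\end{frontmatter}

\section{Introduction}

A population of pacemaker cells or flashing insects can sustain a
common rhythm although no two of its members have the same period.
Winfree explained this as a cooperative transition \cite{Winfree},
and Kuramoto found a model in which the transition can be calculated
\cite{kura,Strogatz}. Paissan and Zanette \cite{PZ} extended that
calculation to the equations
\begin{equation} \label{model}
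\dot\phi_i=\omega_i+\frac{k_i}{N}\sum_{j=1}^N q_j\sin(\phi_j-\phi_i).
\end{equation}
Here $\omega_i$ is a natural frequency, $k_i$ is the coupling to the
mean field $z=N^{-1}\sum_j q_je^{\ii\phi_j}$, and $q_j$ is a weight.
For $N\to\infty$ they obtained self-consistency equations in terms of
the joint distribution $G(\omega,k,q)$, and found that correlations
between these attributes can inhibit synchronization.

Their theory, like Kuramoto's, rests on two assumptions. The first is
that non-synchronized oscillators remain spread over the circle. The
second is that the others form one group, so that the mean field is a
\emph{rigid rotation},
\begin{equation} \label{rigid}
z(t)=\sigma e^{\ii(\Omega t+\Phi)},
\end{equation}
with constant $\sigma\ge0$, $\Omega$ and $\Phi$. The simulations of
Ref. \cite{PZ} also showed several simultaneous frequency clusters,
which were attributed to the finite size of the ensemble.

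Later work has followed three directions. The self-consistency
equations have been obtained for general distributions and phase
shifts, still assuming Eq. (\ref{rigid}) \cite{Iatsenko,Vlasov}. For
homogeneous coupling, convergence to a rigid rotation has been proved
near linearly stable states \cite{Chiba,Dietert,DFG,DF}, below an
explicit coupling \cite{Dietert}, and at strong coupling \cite{MP}.
For rational frequency distributions, the dynamics reduces to a few
differential equations \cite{OA}. Finally, non-rigid states are known
to exist \cite{Crawford,Martens}. Engelbrecht and Mirollo proved that
a periodic mean field can produce clusters only at multiples of its
frequency \cite{EM}, and clusters at odd multiples have been observed
numerically in the so-called Bellerophon states \cite{Bi}. To our
knowledge, no criterion is available for Eq. (\ref{rigid}) to hold
with general $G$ and general initial conditions. Nor is it known how
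many clusters must appear when it fails.

This paper addresses both questions. We show that heterogeneous
coupling makes the second assumption a consequence of a weak form of
the first: it is enough that oscillators with very large natural
frequencies stay spread. Thus the self-consistent theory describes
every state in which entrainment is confined to a bounded band of
frequencies. Among almost periodic states, the number of clusters is
zero, one or infinite.

Section \ref{sect1} states the criterion, and Section \ref{sect2}
proves it. Section \ref{sect3} counts the clusters of non-rigid
states and works out an example. The last section discusses the scope
of the results. No numerical calculations are used.

\section{Rigid rotation for heterogeneous coupling} \label{sect1}

An infinite ensemble is specified by a probability measure $f_0$ for
the initial phase $\phi_0$ and the attributes $\omega$, $k>0$ and
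$q\ge0$. Its marginal in the attributes is $G$, with $\int q\,dG=1$.
We consider any solution, for $t\ge0$, of
\begin{equation} \label{macro}
\dot\phi=\omega+k\im\left[z(t)e^{-\ii\phi}\right],\qquad
z(t)=\int q\,e^{\ii\phi(t)}\,df_0 .
\end{equation}
In this section and the next we assume that natural frequencies have
a density. Precisely, the projection of $q f_0$ on
$(\phi_0,\omega,k)$ has the form
\begin{equation} \label{ac}
\varrho(\phi_0,\omega,k)\,d\omega\;\mu(d\phi_0,dk)
\end{equation}
for some measure $\mu$. This allows the weights to be functions of
$\omega$ and $k$, and the initial phases to be all equal.

Equations (\ref{macro}) give $|z|\le1$ and
\[
|z(t+s)-z(t)|\le\int q\min\{2,(|\omega|+k)|s|\}\,dG ,
\]
so $z$ is uniformly continuous. Put $z(t)=z(0)$ for $t<0$ and
$z_t(s)=z(t+s)$. The translates $z_t$ then have compact closure for
the distance
\[
{\rm dist}(z,\tilde z)=\sum_{n\ge1}2^{-n}\sup_{|s|\le n}|z(s)-\tilde z(s)| .
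\]
We call their accumulation points as $t\to\infty$ \emph{limit fields}.

The self-consistency equation for a rigid rotation with $\sigma>0$ is
\begin{equation} \label{self}
\sigma=\int q\,\Gamma(\omega-\Omega,k\sigma)\,dG,\qquad
\Gamma(x,c)=\frac{\ii x+\sqrt{c^2-x^2}}{c},
\end{equation}
where the root means $-\ii\,{\rm sgn}(x)\sqrt{x^2-c^2}$ for $|x|>c$.
Its real part is the amplitude equation of Ref. \cite{PZ}. Its
imaginary part is their frequency equation, completed by the
contribution of non-synchronized oscillators \cite{Iatsenko,Vlasov}.
A \emph{Kuramoto field} is a rigid rotation that either vanishes or
satisfies Eq. (\ref{self}). We denote by $\Delta(t)$ the distance
from $z_t$ to the set of Kuramoto fields.

To measure how spread the oscillators are, put $u=e^{\ii\phi}$ and
$h=kz/2$. Then
\begin{equation} \label{ric}
\dot u=\ii\omega u+h-\bar h u^2 .
\end{equation}
The map $M_{t,s}$ that takes $u(s)$ to $u(t)$ is a M\"obius
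automorphism of the unit disc \cite{MMS}. A group of oscillators with
given $(\omega,k)$ and uniform initial phases therefore has, at time
$t$, the Poisson density $n(\phi,t)$ with mean $M_{t,0}(0)$. Its
entropy relative to the uniform density is
\begin{equation} \label{entropy}
S(\omega,k,t)=\int_0^{2\pi}n\ln(2\pi n)\,d\phi
=-\ln\left(1-|M_{t,0}(0)|^2\right).
\end{equation}
The density stays bounded if and only if $S$ does. Linear growth of
$S$ means that the phases condense exponentially fast. These
quantities are defined for every $(\omega,k)$. Outside the support of
$G$ they refer to probe oscillators of zero weight.

\medskip
\noindent{\bf Theorem 1.} {\it Let $J\subset(0,\infty)$ have positive
Lebesgue measure, and let $R(k)$ be any finite positive function on
$J$.

(a) If $\sup_tS(\omega,k,t)<\infty$ for every $k\in J$ and almost
every $|\omega|>R(k)$, then $\Delta(t)\to0$ as $t\to\infty$.

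(b) If, for every $k\in J$ and every bounded interval
$I\subset\{|\omega|>R(k)\}$,
\begin{equation} \label{hyp}
\lim_{T\to\infty}\frac1T\int_IS(\omega,k,T)\,d\omega=0,
\end{equation}
then $T^{-1}\int_0^T\Delta(t)\,dt\to0$.

(c) Conversely, suppose that the solutions of Eq. (\ref{self}) satisfy
$|\Omega|\le\Omega_0$. If $T^{-1}\int_0^T\Delta(t)\,dt\to0$, then Eq.
(\ref{hyp}) holds for all $k>0$, with $R(k)=\Omega_0+k$.}
\medskip

No uniformity in $\omega$ or $k$ is required in (a) and (b). The
oscillators involved may be an arbitrarily small part of the
ensemble, and the mean field is not assumed to be periodic or
recurrent. If Eq. (\ref{self}) admits finitely many amplitudes, (a)
implies that $|z(t)|$ converges to one of them or to zero. When the
solutions of Eq. (\ref{self}) have bounded frequencies, (b) and (c)
give a necessary and sufficient condition for the self-consistent
theory to hold in time average.

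\section{Analysis of the long-time mean field} \label{sect2}

The proof compares two solutions of Eq. (\ref{ric}), one determined
by the past of the mean field and the other by its future. We first
show that they coincide, in the long run, for oscillators that do not
condense. We then show that such a coincidence for a continuum of
couplings forces a rigid rotation.

\subsection{Loss of memory} \label{memory}

Let $z$ be any continuous function on the real line with $|z|\le1$.
Following Ott and Antonsen \cite{OA}, replace $\omega$ in Eq.
(\ref{ric}) by $\zeta=\omega+\ii\eta$. The construction below is the
classical one of Weyl's nested discs for a Dirac system \cite{CG}.

For $\eta>0$ the closed unit disc is forward invariant, because
\begin{equation} \label{modulus}
\frac{d}{dt}|u|^2=-2\eta|u|^2+2\re(\bar hu)(1-|u|^2).
\end{equation}
Write $u=\psi_1/\psi_2$, with $\dot\psi_1=\ii\zeta\psi_1+h\psi_2$ and
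$\dot\psi_2=\bar h\psi_1$. The transfer matrix $(m_{ij})$ of this
system from $s$ to $t\ge s$ has determinant $e^{\ii\zeta(t-s)}$, and
\[
\partial_s\left(|m_{22}|^2-|m_{21}|^2\right)=-2\eta|m_{21}|^2 .
\]
Hence $|m_{22}|^2-|m_{21}|^2\ge1$. The image of the disc under
$M_{t,s}$ thus has radius
\[
\frac{e^{-\eta(t-s)}}{|m_{22}|^2-|m_{21}|^2}\le e^{-\eta(t-s)} .
\]
As $s\to-\infty$ these nested discs shrink to a point
$\alpha(\zeta,k,t)$. This is the only solution that lies in the
closed disc at all times, and it is analytic in $\zeta$. For $\eta<0$
the same construction works with $s\to+\infty$. Thus $\alpha$ is
analytic and bounded by one off the real axis. Let
$\alpha^\pm(\omega,k,t)=\alpha(\omega\pm\ii0,k,t)$ be its boundary
values, and for integrable $\chi$ define
\[
F^\pm_{\chi}[z]=\int\chi(\omega)\,\alpha^\pm(\omega,k,0)\,d\omega .
\]

Let $\chi_\eta$ be the convolution of $\chi$ with the Lorentzian
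density of width $\eta$. Any bounded analytic function $f$ in the
upper half-plane satisfies
$\int\chi_\eta f(\omega+\ii0)d\omega=\int\chi f(\omega+\ii\eta)d\omega$.
Apply this to $f=M_{t,s}(u)-\alpha$. For $|u|\le1$ and $s\le t$ we get
\begin{equation} \label{forget}
\left|\int\chi\,M_{t,s}(u)\,d\omega-F^+_\chi[z_t]\right|
\le\delta_\chi(|t-s|),
\end{equation}
where
\[
\delta_\chi(L)=2\inf_{\eta>0}
\left(\|\chi-\chi_\eta\|_1+\|\chi\|_1e^{-\eta L}\right)
\]
tends to zero as $L\to\infty$. The same bound holds for $s\ge t$ with
$F^-_\chi$. Since it is uniform in $z$, both $F^\pm_\chi$ are uniform
limits of continuous functionals of $z$, and are therefore continuous.

Now let $z$ solve Eqs. (\ref{macro}). Use Eq. (\ref{forget}) with
$s=0$, $u=e^{\ii\phi_0}$ and $\chi=\varrho(\phi_0,\cdot,k)$, and
integrate over $\mu$. By dominated convergence,
\[
z(t)-{\cal N}[z_t]\to0,\qquad
{\cal N}[z]=\int q\,\alpha^+(\omega,k,0)\,dG,
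\]
and ${\cal N}$ is continuous. Every limit field $z_*$ thus satisfies
$z_*(0)={\cal N}[z_*]$. For a rigid rotation with $\sigma>0$,
substitution in Eq. (\ref{ric}) gives
$\alpha^+=e^{\ii(\Omega t+\Phi)}\Gamma(\omega-\Omega,k\sigma)$.
Consequently, \emph{every rigid limit field is a Kuramoto field}.

\subsection{Entropy of the non-synchronized oscillators}

For bounded $\chi$ of bounded support, we claim that
\begin{equation} \label{ineq}
\int_0^T\left|\int\chi\left[M_{t,0}(0)-M_{t,T}(0)\right]d\omega\right|^2dt
\le2\pi\int|\chi|^2S(\omega,k,T)\,d\omega .
\end{equation}
In spectral theory, a potential with $\alpha^+=\alpha^-$ is called
reflectionless. Inequality (\ref{ineq}) will play the part of
Remling's theorem, by which limit potentials are reflectionless on
the absolutely continuous spectrum \cite{Remling}. We derive it by
the energy method of Dietert \cite{Dietert}.

Put $d_n=M_{t,0}(0)^n-M_{t,T}(0)^n$ and
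$D_n(t,\xi)=\int\chi\,d_n\,e^{\ii\omega\xi}d\omega$. Then $D_0=0$,
and Eq. (\ref{ric}) gives
\[
n^{-1}\partial_tD_n=\partial_\xi D_n+hD_{n-1}-\bar hD_{n+1}
\qquad(n\ge1).
\]
Multiply by $2\bar D_n$, take real parts, sum over $n$, and integrate
over $\xi>0$. All series converge geometrically, since $|M_{t,0}(0)|$
and $|M_{t,T}(0)|$ do not exceed $\tanh(kT/2)$. The terms containing
$h$ cancel in pairs, leaving
\[
\dot E=-\sum_{n\ge1}|D_n(t,0)|^2,\qquad
E(t)=\int_0^\infty\sum_{n\ge1}\frac{|D_n|^2}{n}\,d\xi .
\]
The left-hand side of Eq. (\ref{ineq}) is therefore at most $E(0)$.
By Plancherel's theorem,
\[
E(0)\le2\pi\int|\chi|^2\sum_{n\ge1}\frac{|M_{0,T}(0)|^{2n}}{n}\,d\omega .
\]
A disc automorphism and its inverse move the origin equally far, so
the last sum equals $S(\omega,k,T)$. This proves Eq. (\ref{ineq}).

\subsection{The role of coupling heterogeneity} \label{key}

The central step is the following statement.

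\medskip
\noindent{\bf Lemma.} {\it Let $z$ be continuous on the real line,
with $|z|\le1$, and let $J$ have positive measure. Suppose that, for
every $k\in J$ and every $t$, $\alpha^+=\alpha^-$ for almost all
$|\omega|>R(k)$. Then $z$ is a rigid rotation.}
\medskip

Theorems of Borg's type reach such a conclusion for a single
coupling, from information on the whole frequency axis \cite{CG}.
Here nothing is assumed for $|\omega|\le R(k)$.

\emph{Expansion at high frequency.} For $k\in J$, Morera's theorem
shows that the two halves of $\alpha$ join into one analytic function
on $|\zeta|>R(k)$, bounded by one. With $p=-\ii\zeta$, we can write
\[
\alpha=\sum_{n\ge0}a_n(k,t)\,p^{-n},\qquad |a_n(k,t)|\le R(k)^n .
\]
On the circle $|p|=2R(k)$, $\alpha$ is uniformly Lipschitz in $t$ and
satisfies the integrated form of
$\dot\alpha=-p\alpha+h-\bar h\alpha^2$. Comparing Laurent
coefficients shows that each $a_n$ is continuously differentiable,
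and that
\begin{equation} \label{rec}
a_0=0,\quad a_1=\frac k2z,\quad
a_{n+1}=-\dot a_n-\frac k2\bar z\sum_{i+j=n}a_ia_j\quad(n\ge1).
\end{equation}
By induction, $z$ and all the $a_n$ are infinitely differentiable.
Equation (\ref{rec}) now defines $a_n$ for every complex $k$, as a
polynomial
\[
a_n(k,t)=\sum_{j=1}^na_{nj}(t)\,k^j,\qquad
a_{n1}=\tfrac12(-1)^{n-1}z^{(n-1)} .
\]

\emph{Interpolation in the coupling.} Choose constants $R$ and $K$
such that the closure of $\{k\in J:\ k\le K,\ R(k)\le R\}$ has
measure $\ell>0$. On this closure $|a_n|\le R^n$. Its quantiles are
points $k_0,\dots,k_n$ with $|k_i-k_j|\ge\ell|i-j|/n$. As in
Remez-type inequalities, Lagrange interpolation at these points gives
\begin{equation} \label{coef}
\sum_j|a_{nj}(t)|\le
\sum_{i=0}^n\frac{R^n(1+K)^n(n/\ell)^n}{i!\,(n-i)!}\le C^n,
\qquad C=\frac{2eR(1+K)}{\ell}.
\end{equation}
In particular, $|z^{(n-1)}|\le2C^n$ on the real axis. Hence $z$
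extends to an entire function of exponential type. So does $\bar z$,
whose extension is $z^\#(t)=\overline{z(\bar t)}$.

\emph{The limit of strong coupling.} For real $t$, define
\[
A(t;\varepsilon,y)=\sum_{n\ge1}\sum_{j=1}^n
a_{nj}(t)\,\varepsilon^{n-j}y^j .
\]
This is the series for $\alpha$ with $\varepsilon=1/p$ and $y=k/p$.
Let $r=1/(3C)$. By Eq. (\ref{coef}), $A$ is analytic in a
neighbourhood of $|\varepsilon|,|y|\le r$, and $|A|\le1/2$ on that
set. By Eq. (\ref{rec}), $\sum_j|\dot a_{nj}|\le C^{n+1}+nC^n$, so
the series may be differentiated in $t$. With
$B(t;\varepsilon,y)=\overline{A(t;-\bar\varepsilon,\bar y)}$ we obtain
\[
\varepsilon\dot A=-A+\frac y2\left(z-z^\#A^2\right),\qquad
\varepsilon\dot B=B-\frac y2\left(z^\#-zB^2\right).
\]
These imply $\varepsilon\,d(AB)/dt=(y/2)(zB-z^\#A)(1+AB)$. The
functions
\[
X=\frac{2A}{1+AB},\qquad Y=\frac{2B}{1+AB},\qquad
Z=\frac{1-AB}{1+AB}
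\]
are analytic on the same set. They satisfy $Z^2+XY=1$ and the linear
system
\begin{equation} \label{lin}
\varepsilon\dot X=-X+yzZ,\quad
\varepsilon\dot Y=Y-yz^\#Z,\quad
\varepsilon\dot Z=\frac y2\left(z^\#X-zY\right).
\end{equation}
At $\varepsilon=0$ we have $X=yzZ$ and $Y=yz^\#Z$. Therefore
\begin{equation} \label{turn}
Z(t;0,y)^2\left[1+y^2z(t)z^\#(t)\right]=1 .
\end{equation}

\emph{Continuation to complex time.} In the language of WKB theory,
we now show that convergence in $\varepsilon$ excludes complex
turning points. Fix $|y|\le r$. For $|\varepsilon|=r$, system
(\ref{lin}) has entire coefficients. Its solution thus extends to an
entire function of $t$, jointly continuous in $(t,\varepsilon)$. The
mean value formula
\[
Z(t;0,y)=\frac1{2\pi}\int_0^{2\pi}Z(t;re^{\ii\vartheta},y)\,d\vartheta
\]
shows that $Z(t;0,y)$ also extends to an entire function. Equation
(\ref{turn}) then holds for all complex $t$, and its second factor
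never vanishes.

This is true for every complex $y$ with $|y|\le r$. Hence
$|zz^\#|<r^{-2}$ in the whole plane, and by Liouville's theorem
$zz^\#$ is a constant $\sigma^2$. If $\sigma=0$, then $z=0$.
Otherwise $z$ is a zero-free entire function of exponential type, so
that $z=\exp(c_0+c_1t)$. Its modulus is constant on the real axis,
so $c_1$ is imaginary. This proves the Lemma.

One coupling is not enough. For $z=\tanh t$ and $k=2$, substitution
shows that
\[
\alpha=\frac{p-s+2z}{p+s-2z},\qquad s=p\sqrt{1+4/p^2},
\]
for large $|p|$. This function is analytic at infinity, although $z$
is not rigid.

\subsection{Convergence to Kuramoto fields}

We can now prove Theorem 1. Write $F_\chi=F^+_\chi-F^-_\chi$. By Eq.
(\ref{forget}), the inner integral in Eq. (\ref{ineq}) differs from
$F_\chi[z_t]$ by at most $\delta_\chi(t)+\delta_\chi(T-t)$.

For (a), fix $k\in J$. Let $\chi$ be the indicator of a bounded set
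of frequencies on which $\sup_tS$ is bounded. Letting $T\to\infty$ in
Eq. (\ref{ineq}), Fatou's lemma shows that $F_\chi[z_t]$ is the sum
of a square-integrable function and a function tending to zero. Thus
$\int_t^{t+1}|F_\chi[z_s]|^2ds\to0$. By continuity, $F_\chi$ vanishes
on every translate of every limit field. The admissible sets are
closed under taking measurable subsets, and countably many of them
cover almost all of $\{|\omega|>R(k)\}$. Every limit field therefore
satisfies the hypothesis of the Lemma. It is rigid and, by Section
\ref{memory}, it is a Kuramoto field. Compactness gives
$\Delta(t)\to0$.

For (b), consider the distribution of $z_t$ when $t$ is uniform in
$[0,T]$, and let ${\cal P}$ be any of its weak limits as
$T\to\infty$. The support of ${\cal P}$ is translation invariant and
consists of limit fields. If $\chi$ is the indicator of an interval
$I$ as in Eq. (\ref{hyp}), Eq. (\ref{ineq}) gives
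$\int|F_\chi|^2d{\cal P}=0$. By continuity, $F_\chi$ vanishes on the
whole support, for every such $I$ and every $k\in J$. As before, the
support consists of Kuramoto fields. Since this holds for every weak
limit, the time average of $\Delta$ tends to zero.

For (c), Eq. (\ref{modulus}) gives
$\partial_tS=k\re[\bar zM_{t,0}(0)]$. With $\chi$ the indicator of
$I$, Eq. (\ref{forget}) yields
\[
\frac1T\int_IS(\omega,k,T)\,d\omega=
\frac kT\int_0^T\re\left[\bar z(t)F^+_\chi[z_t]\right]dt+o(1).
\]
The integrand is a continuous functional of $z_t$. It vanishes on
Kuramoto fields, because $\sigma\le1$ and
$\Gamma(\omega-\Omega,k\sigma)$ is imaginary for
$|\omega|>\Omega_0+k$. By hypothesis, every ${\cal P}$ is carried by
the closure of the set of those fields. Equation (\ref{hyp}) follows,
and Theorem 1 is proved.

\section{Frequency clustering in the infinite ensemble} \label{sect3}

The effective frequency of an oscillator is
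$\omega'=\lim_{t\to\infty}\phi(t)/t$. There is a \emph{cluster} at
frequency $\nu$ if a positive fraction of the ensemble has
$\omega'=\nu$. When natural frequencies have a density, a rigid
rotation produces at most one cluster, at $\nu=\Omega$. We say that
the ensemble \emph{fills} an open interval $J$ of couplings if every
non-empty open subset of $\mathbb{R}\times J$ contains the attributes
$(\omega,k)$ of a positive fraction of the oscillators. For instance,
the Gaussian frequencies and uniformly distributed couplings of Ref.
\cite{PZ} fill $(0,K_{\max})$.

\medskip
\noindent{\bf Theorem 2.} {\it Suppose that $z(t)-z_*(t)\to0$, where
$z_*$ is almost periodic in Bohr's sense and is not a rigid rotation.

(a) If the ensemble fills an interval $(0,K_{\max})$, it has
infinitely many clusters.

(b) If $z_*(t+T)=e^{\ii\Omega T}z_*(t)$ for some $T>0$ and $\Omega$,
the same is true when it fills any interval.

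(c) If, in case (b), $|z_*|$ attains its minimum only once modulo
$T$, there is a cluster at $\Omega+2\pi n/T$ for every integer $n$.}
\medskip

It suffices to find open sets of $(\omega,k)$ on which $\omega'=\nu$
under the field $z_*$. Indeed, for any $\delta>0$, the phase velocity
under $z$ eventually lies between those under $z_*$ at natural
frequencies $\omega\pm\delta$. The comparison principle then gives
$\omega'=\nu$ under $z$ on the same open set. From now on, we take
$z=z_*$.

\subsection{Almost periodic mean fields}

We use a standard averaging argument \cite{BM}. Let $b(t)$ be almost
periodic with mean $\langle b\rangle\ne0$. For small $\kappa>0$, every
solution of
\begin{equation} \label{lock}
\dot\psi=\kappa\left\{\im\left[b(t)e^{-\ii\psi}\right]+e(t)\right\},
\qquad|e(t)|\le|\langle b\rangle|/4,
\end{equation}
is bounded for $t\ge0$. To see this, choose $L$ so that the average
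of $b$ over any interval of length $L$ is within
$|\langle b\rangle|/4$ of its mean. The increment of $\psi$ over such
an interval is $\kappa L$ times a number that differs from
$|\langle b\rangle|\sin(\arg\langle b\rangle-\psi)$ by at most
$|\langle b\rangle|/2+O(\kappa L)$. These small steps cannot cross
$\arg\langle b\rangle+\pi/2$ upwards or $\arg\langle b\rangle-\pi/2$
downwards, modulo $2\pi$.

Let $\nu$ be a Fourier frequency of $z$. Take $\psi=\phi-\nu t$,
$b=ze^{-\ii\nu t}$ and $\kappa=k$. Then $\omega'=\nu$ for small $k$
and $|\omega-\nu|<k|\langle b\rangle|/4$. This proves (a) if $z$ has
infinitely many Fourier frequencies.

Otherwise, $z$ is a trigonometric polynomial with extreme terms
$c_\pm e^{\ii\nu_\pm t}$, where $c_\pm\neq0$ and $d=\nu_+-\nu_->0$.
We show that there is a cluster at $\nu_++nd$ for each $n\ge1$. Pass
to a rotating frame in which this frequency is zero, and take
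$|\omega|<d/2$. Define trigonometric polynomials $b_0,\dots,b_n$ and
$\beta_0,\dots,\beta_{n-1}$ by
\[
b_0=\frac z2,\qquad
\dot\beta_l-\ii\omega\beta_l=b_l,\qquad
b_{l+1}=-\frac{\bar z}2\sum_{i+j=l}\beta_i\beta_j .
\]
The frequencies of $b_l$ do not exceed $(l-n)d$, so no resonance
occurs for $l<n$. At $\omega=0$, induction shows that the coefficient
of $b_l$ at frequency $(l-n)d$ is a positive multiple of
$c_+(c_+\bar c_-)^l$. In fact, that of $\beta_l$ follows on
multiplying by $\ii/[(n-l)d]$, and all contributions to the next
coefficient then have the same argument. In particular,
$\langle b_n\rangle\ne0$ at $\omega=0$.

Put $\beta=\sum_{l<n}k^{2l+1}\beta_l$ and
$e^{\ii\theta}=(u-\beta)/(1-\bar\beta u)$. For small $k$ the
difference $\theta-\phi$ is bounded. Equation (\ref{ric}) becomes
$\dot\theta=\tilde\omega+2\im(\tilde he^{-\ii\theta})$, with
\begin{align*}
\tilde h&=\frac{\ii\omega\beta+h-\bar h\beta^2-\dot\beta}{1-|\beta|^2}
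=k^{2n+1}b_n+O(k^{2n+3}),\\
\tilde\omega&=\frac{\omega(1+|\beta|^2)+4\im(h\bar\beta)
-2\im(\dot\beta\bar\beta)}{1-|\beta|^2}
=\omega+k^2Q+O(k^{2n+2}).
\end{align*}
Here $Q$, obtained by truncating the geometric series for the
denominator, is a real trigonometric polynomial. Its frequencies lie
in a fixed finite set, and its coefficients are bounded and
continuous in $(\omega,k)$.

For small $k$, the condition $|\omega+k^2\langle Q\rangle|<k^{2n+2}$
defines an open set, which is non-empty by the intermediate value
theorem. On it $\omega=O(k^2)$. The variable
$\psi=\theta-k^2\int_0^t(Q-\langle Q\rangle)ds$ differs from $\theta$
by $O(k^2)$, uniformly in time, and satisfies
\[
\dot\psi=2k^{2n+1}\left\{\im\left[b_n|_{\omega=0}\,e^{-\ii\psi}\right]+O(k)\right\}.
\]
This has the form of Eq. (\ref{lock}). Hence $\omega'=0$ in the
rotating frame, which completes the proof of (a).

\subsection{Periodic mean fields}

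For (b) and (c), pass to the frame where $\Omega=0$. Let
$P(\phi;\omega,k)$ be the phase at time $T$, regarded as a real
number, of an oscillator starting at $\phi$. It is real analytic,
satisfies $\partial_\omega P>0$, and tends to $\pm\infty$ with
$\omega$. The equation $P=\phi+2\pi n$ thus defines a real analytic
function $\omega=\omega_n(\phi,k)$. The effective frequency equals
$2\pi n/T$ exactly when $\omega$ lies in the range of
$\omega_n(\cdot,k)$.

Suppose that $\omega_n(\phi_1,k)\ne\omega_n(\phi_2,k)$ for some
$\phi_1$, $\phi_2$ and one value of $k$. By analyticity, the same
holds for all $k$ outside a discrete set. The open region between the
two curves then gives a cluster for any interval of couplings. The
frequencies found in the proof of (a) are multiples of $2\pi/T$, so
this applies to infinitely many $n$. This proves (b).

To prove (c), we show that $\omega_n(\cdot,k)$ is not constant for
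large $k$. Let $m=\min|z|$. Choose a short open interval $I$ around
the minimum, and let $I'$ be the rest of the period. Then choose
$x_0>m$ so close to $m$ that
\begin{equation} \label{barrier}
\min_{I'}|z|>x_0,\qquad\int_{I'}\sqrt{|z|^2-x_0^2}\,dt>|I| .
\end{equation}
Place the origin of time at the beginning of $I'$. Write $\omega=kx$
and $\dot\phi=kf$, with $f=x+\im(ze^{-\ii\phi})$.

Take first $x=x_0$. Near the minimum of $|z|$, $f$ has a positive
lower bound, and the phase advances by at least a constant times $k$.
Divide the rest of the period into a fixed number of intervals on
which $z$ varies by less than $x_0$. On each of them there is a phase
at which $f$ stays positive, so $\phi$ loses less than $2\pi$. Thus
$P-\phi\to+\infty$ uniformly as $k\to\infty$. Likewise,
$P-\phi\to-\infty$ for $x=-x_0$. For fixed $n$ and large $k$, it
follows that $|\omega_n|<kx_0$.

Now let $|x|\le x_0$. On $I'$, $f$ has a continuous zero
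$\phi_s(t,x)$ with slope $-\sqrt{|z|^2-x^2}$. For any small
$\delta>0$, smooth approximations of $\phi_s\pm\delta$ are barriers
when $k$ is large. The solution starting at $\phi_s(0,x)$ therefore
follows $\phi_s$ on $I'$, with an error that tends to zero uniformly
in $x$. On $I$ we use $|\partial_\phi f|\le1$. For this solution, Eq.
(\ref{barrier}) gives
\[
\frac1k\ln\partial_\phi P=\int_0^T\partial_\phi f\,dt
\le|I|-\int_{I'}\sqrt{|z|^2-x_0^2}\,dt+o(1)<0 .
\]
If $\omega_n(\cdot,k)$ were constant, $P$ would be a translation at
that frequency, with $\partial_\phi P=1$ everywhere. This
contradiction proves (c).

\subsection{Weight-frequency correlation}

Consider Lorentzian frequencies and frequency-dependent weights,
\begin{equation} \label{example}
g(\omega)=\frac1{\pi(1+\omega^2)},\qquad
q=\frac{2\omega^2}{1+\omega^2},
\end{equation}
with independent couplings, uniform on $(0,K_{\max})$. For any
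bounded analytic $f$ in the upper half-plane, differentiating the
Poisson formula gives
\begin{equation} \label{poisson}
\int q\,g\,f(\omega+\ii0)\,d\omega=
\partial_p\left[pf(\ii p)\right]_{p=1}.
\end{equation}

The weight vanishes at the central frequency, so the threshold
condition of Ref. \cite{PZ},
$\int kq\,G(0,k,q)\,dk\,dq=2/\pi$, is never met. For an even
distribution, that theory takes $\Omega=0$. By Eq. (\ref{poisson}),
Eq. (\ref{self}) then reads
\[
1=\frac1{K_{\max}}\int_0^{K_{\max}}k\,\frac{s-1}{s(s+1)}\,dk,\qquad
s=\sqrt{1+k^2\sigma^2}.
\]
The fraction in the integrand has maximum $1/(3+2\sqrt2)$. There is
thus no such solution for $K_{\max}<6+4\sqrt2\approx11.66$.
Nevertheless, the following holds.

\medskip
\noindent{\bf Theorem 3.} {\it For every $K_{\max}$ slightly larger
than $8$, the ensemble (\ref{example}) has a state with a periodic
mean field, of frequency $\nu$ close to one, and with a cluster at
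every odd multiple of $\nu$.}
\medskip

Write $K=K_{\max}$ and $k=Kx$. Let $U(x,t)$ and $V(x,t)$ stand for
$\alpha$ and $\partial_p\alpha$ at $p=1$. For real $z$, the relation
$z(t)={\cal N}[z_t]$ leads to
\begin{equation} \label{reduced}
\begin{split}
\dot U&=-U+\tfrac12Kxz(1-U^2),\\
\dot V&=-U-V-KxzUV,\qquad z=\int_0^1(U+V)\,dx .
\end{split}
\end{equation}
This is an odd polynomial vector field on $C([0,1];\mathbb{R}^2)$.
The spectrum of its linearization at zero consists of $-1$ and the
roots of $\lambda^2+(2-K/4)\lambda+1=0$. These roots are simple near
$K=8$, where they cross the imaginary axis transversally at $\pm\ii$.
With $w=\int_0^1Vdx$, their eigenspace is the plane $U=2x(z-w)$,
$V=2xw$.

The centre manifold theorem \cite{HI} provides a locally attracting
invariant manifold, symmetric under a change of sign, which deviates
from this plane at third order. On it, up to terms of fifth order,
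\[
\dot z=w+\left(\frac K4-2\right)z-\frac K2z(z^2-w^2),\qquad
\dot w=-z-Kzw(z-w).
\]
At $K=8$, the quartic part of $z\dot z+w\dot w$ is
$-4z^4-4z^2w^2+8zw^3$. Its average on a circle of radius $r$ is
$-2r^4$. Since there are no quadratic terms, the Hopf bifurcation is
supercritical. For $K$ slightly above $8$ there is a unique small
cycle, which attracts nearby solutions of Eqs. (\ref{reduced}). On it,
\[
z=r\left[\cos\nu t+O(r^2)\right],\qquad
r=\tfrac14\sqrt{K-8},\qquad\nu=1+O(r^2),
\]
with the error estimated in $C^1$. Uniqueness and the sign symmetry
give $z(t+\pi/\nu)=-z(t)$.

This cycle is a state of the full ensemble. For the given $z$, the
first of Eqs. (\ref{reduced}) has only one solution that stays in the
disc, and the second has only one bounded solution. Thus $U=\alpha$
and $V=\partial_p\alpha$ at $p=1$, and $z(t)={\cal N}[z_t]$.
Distribute the initial phases with the Poisson kernel of mean
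$\alpha^+(\omega,k,0)$, which is a point mass when $|\alpha^+|=1$.
The flow carries it to the Poisson kernel of mean
$\alpha^+(\omega,k,t)$, so Eqs. (\ref{macro}) hold.

Finally, $z$ vanishes exactly once modulo $\pi/\nu$. Theorem 2(c),
with $T=\pi/\nu$ and $\Omega=\nu$, gives a cluster at each frequency
$(2n+1)\nu$. This proves Theorem 3.

The oscillation of the mean field is a standing wave, of the kind
known for bimodal frequency distributions \cite{Crawford,Martens}.
What Theorem 2 adds is that the whole sequence of odd clusters, whose
first members are seen in simulations of related models \cite{Bi}, is
present.

\section{Conclusion}

The self-consistent theory of oscillators with interactions $k_iq_j$
starts by assuming a rigidly rotating mean field. We have replaced
this assumption by a criterion on the fastest oscillators. If they do
not condense, for a set of couplings of positive measure, the mean
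field approaches the solutions of the self-consistency equation. This
holds for arbitrary correlations between frequencies, couplings and
weights, and for initial states far from equilibrium.

When frequencies cover the real line and couplings cover an interval
$(0,K_{\max})$, an almost periodic state with more than one cluster
has infinitely many. The example shows that such states occur where
the threshold formula of Ref. \cite{PZ} predicts incoherence.
Frequency clustering is therefore not always a finite-size effect.
This does not contradict the finite-size explanation given there for
the particular ensembles that were simulated.

The results have two limitations. First, they do not decide which
alternative a given $G$ selects. In particular, they do not prove
global convergence for even unimodal distributions, although Theorem
1 reduces that question to a bound on high-frequency oscillators.
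Second, the Lemma of Section \ref{key} fails for a single coupling.
For homogeneous ensembles the criterion must therefore be applied to
probe oscillators. Whether self-consistency alone excludes a finite
number of clusters larger than one in such ensembles is not settled
here.

\begin{thebibliography}{99}

\bibitem{Winfree} A. T. Winfree, J. Theor. Biol. 16 (1967) 15.

\bibitem{kura} Y. Kuramoto, Chemical Oscillations, Waves, and
Turbulence, Springer, Berlin, 1984.

\bibitem{Strogatz} S. H. Strogatz, Physica D 143 (2000) 1.

\bibitem{PZ} G. H. Paissan, D. H. Zanette, Physica D 237 (2008) 818;
arXiv:0711.0884.

\bibitem{Iatsenko} D. Iatsenko, S. Petkoski, P. V. E. McClintock, A.
Stefanovska, Phys. Rev. Lett. 110 (2013) 064101; arXiv:1208.4561.

\bibitem{Vlasov} V. Vlasov, E. E. N. Macau, A. Pikovsky, Chaos 24
(2014) 023120; arXiv:1405.5464.

\bibitem{Chiba} H. Chiba, Ergodic Theory Dynam. Systems 35 (2015) 762.

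\bibitem{Dietert} H. Dietert, J. Math. Pures Appl. 105 (2016) 451;
arXiv:1411.3752.

\bibitem{DFG} H. Dietert, B. Fernandez, D. G\'erard-Varet, Comm. Pure
Appl. Math. 71 (2018) 953; arXiv:1606.04470.

\bibitem{DF} H. Dietert, B. Fernandez, Proc. R. Soc. A 474 (2018)
20180467; arXiv:1801.01309.

\bibitem{MP} J. Morales, D. Poyato, On the trend to global equilibrium
for Kuramoto oscillators, arXiv:1908.07657.

\bibitem{OA} E. Ott, T. M. Antonsen, Chaos 18 (2008) 037113; Chaos 19
(2009) 023117.

\bibitem{Crawford} J. D. Crawford, J. Stat. Phys. 74 (1994) 1047.

\bibitem{Martens} E. A. Martens, E. Barreto, S. H. Strogatz, E. Ott,
P. So, T. M. Antonsen, Phys. Rev. E 79 (2009) 026204.

\bibitem{EM} J. R. Engelbrecht, R. Mirollo, Phys. Rev. Lett. 109
(2012) 034103.

\bibitem{Bi} H. Bi et al., Phys. Rev. Lett. 117 (2016) 204101; see
also arXiv:1511.01578.

\bibitem{MMS} S. A. Marvel, R. E. Mirollo, S. H. Strogatz, Chaos 19
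(2009) 043104.

\bibitem{CG} S. Clark, F. Gesztesy, Trans. Amer. Math. Soc. 354 (2002)
3475; arXiv:math/0102040.

\bibitem{Remling} C. Remling, Ann. of Math. 174 (2011) 125.

\bibitem{BM} N. N. Bogoliubov, Y. A. Mitropolsky, Asymptotic Methods
in the Theory of Non-Linear Oscillations, Gordon and Breach, New
York, 1961.

\bibitem{HI} M. Haragus, G. Iooss, Local Bifurcations, Center
Manifolds, and Normal Forms in Infinite-Dimensional Dynamical
Systems, Springer, London, 2011.

\end{thebibliography}

\end{document}
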